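\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{example}{Example}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\tF}{\mathsf F}
\newcommand{\tC}{\mathsf C}
\newcommand{\lr}{\leq_{\rm lr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\Large Certifying Melded Survival Intervals: A One-Survivor Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Melding two beta product confidence distributions extends Fisher's exact test, and the matching confidence intervals, to right censored data. The method was designed to guarantee coverage, but under independent censoring the finite sample evidence has been numerical. We prove the guarantee after one small change: each lower confidence distribution is computed with one surviving subject left out. The result holds for all sample sizes, levels, lifetime distributions and independent censoring patterns in both arms. It covers the difference and the ratio of two survival probabilities, the ratio of two failure probabilities, and the test of equality. For the difference, the change moves each limit by at most the reciprocal of a number at risk. We do not show that the change can be omitted in general.
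\end{abstract}

\noindent{\bf keywords}
Beta product, Confidence distribution, Fiducial inference, Fisher's exact test, Right censoring

\section{Introduction}

Two treatments are often compared through their survival probabilities $S_1(t)$ and $S_2(t)$ at a milestone time $t$. The usual intervals combine Kaplan--Meier estimators with a normal approximation. They can undercover badly when few subjects remain at risk \citep{FMG2026}.

For one sample, \citet{FBP2013} proposed the beta product confidence procedure. It is based on a pair of confidence distributions that reduce to those of \citet{CP1934} when nothing is censored. Closely related distributions arise in the Bayesian bootstrap of \citet{Lo1993} and in the fiducial construction of \citet{CH2019}. The procedure is known to guarantee coverage under progressive type II censoring, and simulations suggest that it does so under independent censoring \citep{FB2016}.

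For two samples, \citet{FPB2015} introduced melding. One draws independently from the lower confidence distribution of one arm and the upper confidence distribution of the other, and reports a quantile of the resulting contrast. Their interval for $S_2(t)-S_1(t)$ was designed to guarantee coverage for every sample size and censoring distribution. \citet{FMG2026} recently compared it with several competitors and found it to be the only one that kept its level in all of their scenarios. We know of no published proof of such a guarantee.

A new tool for questions of this type is the proof by \citet{VT2026} of the conjecture of \citet{Gaffke2005}. They dominate a sampling distribution by nested chains of outcomes whose masses are differences of fiducial probabilities. Nested sets play a similar role in the inferential models of \citet{ML2013}. The argument of \citet{VT2026} needs independent summands. Under censoring, an additional early failure changes the weight of all later failures, and it may also remove a later censoring.

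We replace each step of a chain by an average of several steps, for which we find an exact identity. This leads to our main result, Theorem~\ref{thm:main}: the melded procedure is valid for two arbitrarily censored arms, once a single survivor is left out of the lower confidence distribution. This falls short of the original claim by that one subject. The correction is not needed for an arm in which no censoring can occur by time $t$.

Section~\ref{s:bp} recalls the beta products and proves the identity. Sections~\ref{s:upper} and~\ref{s:lower} calibrate the upper and the lower distribution, by two different arguments. Section~\ref{s:meld} combines them, and Section~\ref{s:disc} lists what remains open.

\section{Beta products revisited}\label{s:bp}

Consider one arm, with i.i.d.\ lifetimes $T_1,\dots,T_n$ having survival function $S$. The vector of censoring times $(C_1,\dots,C_n)$ is independent of the lifetimes and is otherwise arbitrary. We condition on it throughout.

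List the failures and censorings observed by time $t$ in their order, with failures first in a tie. This gives a word $x$ in the letters $\tF$ and $\tC$. The $i$th letter has {\em level} $n-i+1$, the number at risk just before it. Let $A(x)$ be the set of levels of the letters $\tF$, and let $y=y(x)=n-|x|$ be the number still at risk.

For a finite set $A$ of nonnegative integers, let $W(A)$ be a product of independent $\mathrm{Beta}(a,1)$ variables, $a\in A$, with $\mathrm{Beta}(0,1)=0$. We abbreviate $W(A(x))$ to $W(x)$. The upper and lower beta products are
\[
W_U=W(A(x)),\qquad W_L=W(A(x)\cup\{y\})=W(x\tF).
\]
A word of length $n+1$ ending in $\tF$ has $W=0$, and we denote all such words by $\dagger$. The {\em corrected} lower beta product is
\[
W_L^-=W(A(x\tF)-1)\quad\text{if }y\geq1,\qquad W_L^-=0\quad\text{if }y=0,
\]
where $A-1=\{a-1:a\in A\}$. Thus $W_L^-$ is $W_L$ computed without one of the $y$ survivors.

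Until Theorem~\ref{thm:main} we assume that $0<S(c)<1$ for $c=t$ and for all censoring times $c\leq t$. Put $\Lambda=-\log S(t)$. We can realize the lifetimes so that $T_i\leq c$ if and only if $E_i\leq-\log S(c)$, with $E_i$ unit exponential. On this time scale the word grows as a Markov process on $[0,\Lambda]$:
\begin{itemize}
\item the letter $\tF$ is appended at rate $y$;
\item at the $j$th of the fixed censoring times $0<s_1\leq s_2\leq\dots\leq\Lambda$, the letter $\tC$ is appended with probability $y/m_j$, where $m_j=n-j+1$.
\end{itemize}
The second rule holds because, given the past of the word, the risk set is a uniform $y$-subset of the $m_j$ subjects whose censoring times have not yet been reached.

For $s>0$ write $K_A(s)=P(-\log W(A)\leq s)$ and $K_x=K_{A(x)}$. For a nonempty multiset $A$ of integers, let $\gamma_A$ be the convolution of the functions $e^{-as}\one\{s>0\}$, $a\in A$. With $\Pi(A)=\prod_{a\in A}a$, the Laplace transforms of $\gamma_A$ and $K_A$ are $\prod_{a\in A}(\zeta+a)^{-1}$ and $\zeta^{-1}\prod_{a\in A}a/(\zeta+a)$. Moreover,
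\begin{equation}\label{eq:tilt}
K_A'=\Pi(A)\gamma_A,\qquad \gamma_{A-1}(s)=e^s\gamma_A(s).
\end{equation}
We write $A\preceq A'$ if there is an injection $\iota:A\to A'$ with $\iota(a)\leq a$. In that case $W(A)$ is stochastically larger than $W(A')$. The next lemma is a standard total positivity fact \citep{Karlin1968}.\begin{lemma}\label{l:order}
If $\emptyset\neq A\preceq A'$, then $\gamma_{A'}/\gamma_A$ is nondecreasing on $(0,\infty)$.
\end{lemma}
\begin{proof}
A convolution of log-concave functions is log-concave, so $\gamma_A$ is log-concave. Therefore
\begin{equation}\label{eq:add}
\frac{\gamma_{A\cup\{a\}}(s)}{\gamma_A(s)}=\int_0^\infty e^{-au}\,\frac{\gamma_A(s-u)}{\gamma_A(s)}\,du
\end{equation}
is nondecreasing in $s$. This covers the addition of an element. Lowering an element $a$ to $a'$ turns $\gamma_A$ into $\gamma_A+(a-a')\gamma_{A\cup\{a'\}}$, which is covered as well.
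\end{proof}

For measures on the line, $\mu\lr\nu$ means that $\mu(dv)\nu(du)\leq\nu(dv)\mu(du)$ on $\{u<v\}$. A nonnegative function $\Gamma$ is identified with the measure $\Gamma(v)\,dv$. We write $F_\mu$ for the distribution function of $\mu$.

\begin{definition}
A {\em link} $b$ consists of an upper law $\nu$, finitely many lower laws $\mu_j$ that are stochastically smaller than $\nu$, and weights $f_j>0$ with sum one. Its {\em gap} and its {\em difference operator} are
\[
\Gamma_b=\sum_jf_jF_{\mu_j}-F_\nu,\qquad \partial_bh=h(\nu)-\sum_jf_jh(\mu_j).
\]
The link is {\em interlacing} if $\mu_j\lr\Gamma_b\lr\nu$ for every $j$. We allow $\nu=\delta_\infty$, in which case $F_\nu=0$ and the second relation is void.
\end{definition}

Increasing affine maps preserve interlacing. Our links come from an operation on words that turns one subject into a failure.

Fix a word $x$ and a level $a\in\{y,\dots,n\}$. Insert a letter $\tF$ so that it has level $a$, and call the result $x_0$. Let $\ell_1>\dots>\ell_k$ be the levels, in $x$, of the letters $\tC$ that follow the place of insertion. For $1\leq j\leq k$, obtain $x_j$ from $x_0$ by deleting the $j$th of these letters. Set
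\[
f_j=\frac1{\ell_j}\prod_{i<j}\Big(1-\frac1{\ell_i}\Big)\quad(1\leq j\leq k),\qquad f_0=\prod_{i\leq k}\Big(1-\frac1{\ell_i}\Big).
\]
In other words, we pass through the later censorings in order, delete one of level $\ell$ with probability $1/\ell$, and stop at the first deletion. We call the move from $x$ to $x_j$, made with probability $f_j$, the {\em switch} $(x,a)$. Note that $y(x_0)=y-1$, while $y(x_j)=y$ for $j\geq1$. If $y=0$, then either $x_0=\dagger$, or $f_0=0$ and $x_0$ is omitted as a lower law. In both cases $A(x_0)$ is defined by the levels of its letters.

\begin{lemma}\label{l:switch}
Write $A=A(x)$ and $A_j=A(x_j)$. For every $j\geq 0$,
\begin{equation}\label{eq:sandwich}
A\preceq A_j\preceq A_0,\qquad A-1\preceq A_0\preceq A_j-1 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:identity}
G_{x,a}:=K_x-\sum_jf_jK_{x_j}=\Pi(A)\,\gamma_{A_0}.
\end{equation}
The upper law $W(x)$, the lower laws $W(x_j)$ and the weights $f_j$ form an interlacing link, whose gap is $G_{x,a}(-\log v)$ for $0<v<1$.
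\end{lemma}
\begin{proof}
A failure of $x$ before the insertion keeps its level in $x_j$. A failure after the insertion loses one level, unless it also comes after the deleted letter. This gives all of \eqref{eq:sandwich} except $A-1\preceq A_0$. For that relation, let $a_1>\dots>a_m$ be the elements of $A$ above $a$, and put $a_{m+1}=a$. Map $a_i-1$ to $a_{i+1}$, and fix the other elements of $A-1$.

We prove \eqref{eq:identity} by induction on the number of letters after the insertion, together with the relation $f_0\Pi(A_0)=y\,\Pi(A)$. If there are no such letters, then $x_0=x\tF$ and both claims are immediate from the Laplace transforms.

Appending $\tC$ changes no level set. It splits the weight $f_0$, in proportions $(y-1)/y$ and $1/y$, between two words with the same level set. Both claims persist.

Appending $\tF$ leaves the weights unchanged. It adds $y$ to $A$ and to $A_j$ for $j\geq1$, and it adds $y-1$ to $A_0$. The relation for $f_0$ persists. Let $L=\Pi(A)\prod_{c\in A_0}(\zeta+c)^{-1}$ be the transform of the left side of \eqref{eq:identity} before the letter is appended. Afterwards the transform is
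\[
\frac{y}{\zeta+y}L+\frac{f_0\Pi(A_0)}{\zeta\prod_{c\in A_0}(\zeta+c)}\Big(\frac y{\zeta+y}-\frac{y-1}{\zeta+y-1}\Big)
=\frac{yL}{\zeta+y}\Big(1+\frac1{\zeta+y-1}\Big)=\frac{yL}{\zeta+y-1},
\]
as required.

Finally, if $B$ is a nonempty set of positive integers, then by \eqref{eq:tilt} the density of $W(B)$ is proportional to $\gamma_{B-1}(-\log v)$. So interlacing follows from $A-1\preceq A_0\preceq A_j-1$ and Lemma~\ref{l:order}. In the remaining cases $W(x)=1$ or $W(x_j)=0$, and the corresponding relation is trivial.
\end{proof}

\begin{example}
Let $n=4$, $x=\tC\tF$ and $a=4$. Then $x_0=\tF\tC\tF$ has weight $3/4$ and $x_1=\tF\tF$ has weight $1/4$. The distribution functions of $W(x)$, $W(x_0)$ and $W(x_1)$ are $v^3$, $2v^2-v^4$ and $4v^3-3v^4$. The gap is $\frac32v^2(1-v^2)$. Its ratios to the three densities are proportional to $1-v^2$, $v$ and $1+v$.
\end{example}

We write $\partial_{x,a}$ for the difference operator of this link and apply it to functions of words.

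\section{Upper beta products and backward induction}\label{s:upper}

We first show that an inequality along every switch is enough to bound an expectation.

\begin{theorem}\label{thm:upper}
Let $\rho(x)\in[0,1]$ depend only on $A(x)$ and be nondecreasing for $\preceq$. Let $\Phi$ be a function on the words, including $\dagger$, with values in $[0,\alpha]$. Suppose that
\[
\partial_{x,a}\Phi\geq G_{x,a}(\Lambda)\,\rho(x)\qquad\text{for every switch }(x,a).
\]
Then the observed word satisfies $E\rho(x)\leq\alpha$.
\end{theorem}
\begin{proof}
Let $\rho_s(x)$ be the expected final value of $\rho$ when the process is at $x$ at time $s$. The future levels depend on $x$ only through $y$. Hence $\rho_s(x_j)\geq\rho_s(x)$ for $j\geq1$.

Put $u_x=K_x-K_{x\tF}=G_{x,y}$ and $\omega_x=K_x'/u_x$. Let $\Phi_s(x)\in[0,\alpha]$ be the expected final value of $\Phi$ for an auxiliary process that has the same censoring rule but appends $\tF$ at rate $\omega_x(s)$. The word $\dagger$ is absorbing. With $\Delta h(x)=h(x)-h(x\tF)$, between censoring times we have
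\begin{equation}\label{eq:back}
\dot\rho_s(x)=y\,\Delta\rho_s(x),\qquad \dot\Phi_s(x)=\omega_x\,\Delta\Phi_s(x),\qquad \dot K_x=\omega_x\,\Delta K_x .
\end{equation}
We show, backward from $s=\Lambda$, that
\[
D_s(x,a):=\partial_{x,a}\Phi_s-G_{x,a}(s)\rho_s(x)\geq0 .
\]
Here $x$ ranges over the words for which $y$ is at most the number of subjects whose censoring times have not been reached. At the final time this is the hypothesis.

{\em Censoring times.} Just before $s_j$, both $\rho$ and $\Phi$ are obtained from their values just after $s_j$ by the operator
\[
h\mapsto\frac y{m_j}h(x\tC)+\Big(1-\frac y{m_j}\Big)h(x).
\]
Suppose $y\geq1$. For $x_0$, split the coefficient of $h(x_0)$ as $(1-y/m_j)+1/m_j$. Deleting the last letter of $x_0\tC$ gives $x_0$, and $G_{x\tC,a}=G_{x,a}$. It follows that $D(\cdot,a)$ is transformed by the same operator, so it stays nonnegative. If $y=0$, nothing changes.

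{\em Between censoring times.} By \eqref{eq:identity}, $\omega_x=\omega(A,y):=\gamma_A/\gamma_{A\cup\{y\}}$, with $\omega(\emptyset,y)=0$. By \eqref{eq:add} and Lemma~\ref{l:order}, $\omega(A,y)$ is nondecreasing in $A$. By \eqref{eq:tilt}, $\omega(A,y)=\omega(A-1,y-1)$.

Suppose $y\geq1$ and put $\lambda=\omega_{x_0}=\omega(A_0,y-1)$. Then \eqref{eq:sandwich} and \eqref{eq:identity} give
\begin{equation}\label{eq:rates}
\omega_x\leq\lambda\leq\omega_{x_j}\quad(j\geq1),\qquad \lambda\,G_{x\tF,a}=y\,G_{x,a}.
\end{equation}
The switch $(x\tF,a)$ leads to the words $x_j\tF$, with the same weights $f_j$. So for every $h$,
\begin{equation}\label{eq:algebra}
-\partial_{x,a}(\omega\,\Delta h)=\lambda\,(\partial_{x\tF,a}h-\partial_{x,a}h)+(\lambda-\omega_x)\Delta h(x)+\sum_{j\geq1}f_j(\omega_{x_j}-\lambda)\Delta h(x_j).
\end{equation}
If $y=0$, then \eqref{eq:rates} and \eqref{eq:algebra} hold with $\lambda=\omega_x$, provided that $\partial_{\dagger,a}$, $G_{\dagger,a}$, $D_s(\dagger,a)$ and $\Delta h(\dagger)$ are read as zero.

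Apply \eqref{eq:algebra} to $h=\Phi_s$ and to $h=K$, and use \eqref{eq:back} and the equality in \eqref{eq:rates}. We obtain
\begin{align*}
-\dot D_s(x,a)={}&\lambda\{D_s(x\tF,a)-D_s(x,a)\}+(\lambda-\omega_x)D_s(x,y)\\
&+\sum_{j\geq1}f_j(\omega_{x_j}-\lambda)\big[D_s(x_j,y)+u_{x_j}\{\rho_s(x_j)-\rho_s(x)\}\big].
\end{align*}
In reversed time this is a finite linear system with nonnegative off-diagonal coefficients and nonnegative forcing. Its coefficients are continuous for $s>0$. Hence it preserves nonnegativity.

{\em Conclusion.} Let $s$ be the moment just before $s_1$, or let $s=\Lambda$ if there is no censoring time. Then the word is $\tF^d$ with probability $K_{\tF^d}(s)-K_{\tF^{d+1}}(s)=u_{\tF^d}(s)$. Therefore
\[
E\rho(x)=\sum_{d=0}^nu_{\tF^d}(s)\,\rho_s(\tF^d)\leq\sum_{d=0}^n\{\Phi_s(\tF^d)-\Phi_s(\tF^{d+1})\}\leq\alpha. \qedhere
\]
\end{proof}

Taking $\Phi(x)=\min\{K_x(\Lambda),\alpha\}$ and $\rho(x)=\one\{K_x(\Lambda)\leq\alpha\}$ shows that the one-sample upper limit is valid. For melding we will need a $\Phi$ that also carries the other arm.

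\section{Lower beta products and population size}\label{s:lower}

For the lower distribution we pretend that the population contains $z$ additional subjects who are never censored. The likelihood ratio of $z$ against $0$ will turn out to be
\[
\mathcal L_x(z)=S(t)^z\prod_{a\in A(x)}\Big(1+\frac za\Big),\qquad z=-y,\,-y+1,\dots.
\]
The factors $1+z/a$ also appear in the constrained likelihood of \citet{TG1975}. For $y\geq1$, the posterior probability of $z\geq0$ under a flat prior is
\[
\tilde p(x)=\sum_{z\geq0}\mathcal L_x(z)\Big/\sum_{z\geq-y}\mathcal L_x(z).
\]

\begin{lemma}\label{l:post}
If $y\geq1$, then $\tilde p(x)\leq P\{W(x\tF)\leq S(t)\}$.
\end{lemma}
\begin{proof}
Write $B=A(x\tF)=\{c_1<\dots<c_m\}$, so that $c_1=y$. For $z\geq-y$ put $d_z=K_{B+z+1}(\Lambda)-K_{B+z}(\Lambda)$. Then $\sum_{z\geq-y}d_z=1$, and $\sum_{z\geq0}d_z=1-K_B(\Lambda)$ is the right side of the claim. It therefore suffices to show that $d_z/\mathcal L_x(z)$ is nondecreasing in $z$.

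Raise the levels by one in the order $c_1,\dots,c_m$, and use
\[
\frac{c+1}{\zeta+c+1}-\frac c{\zeta+c}=\frac\zeta{(\zeta+c+1)(\zeta+c)} .
\]
Let $M_i$ be the multiset $\{c_l+1:l\leq i\}\cup\{c_l:l\geq i\}$. We get
\[
d_z=e^{-z\Lambda}\sum_{i=1}^m\gamma_{M_i}(\Lambda)\prod_{l<i}(c_l+1+z)\prod_{l>i}(c_l+z).
\]
Since $\mathcal L_x(z)$ is proportional to $e^{-z\Lambda}\prod_{l\geq2}(c_l+z)$, the ratio is proportional to
\[
\sum_{i=1}^m\gamma_{M_i}(\Lambda)\prod_{l<i}\frac{c_l+1+z}{c_{l+1}+z}.
\]
Each factor is nonnegative and nondecreasing in $z$, because $c_l+1\leq c_{l+1}$.
\end{proof}

Call a family $\mathcal R$ of laws on $[0,1]$ {\em increasing} if it contains every law that is stochastically larger than one of its members. We write $W_L^-\in\mathcal R$ when the law of $W_L^-$ given the data belongs to $\mathcal R$.

\begin{theorem}\label{thm:lower}
There are finitely many interlacing links $b$, with gaps positive on $(0,1)$, and weights $w_b\geq0$, such that
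\begin{equation}\label{eq:flow}
\sum_bw_b\,\partial_bh=h(\delta_\infty)-h(\delta_0)\qquad\text{for every function }h,
\end{equation}
and such that, for every increasing family $\mathcal R$,
\begin{equation}\label{eq:dom}
P(W_L^-\in\mathcal R)\leq\sum_bw_b\,\Gamma_b(S(t))\,\one\{\text{all lower laws of $b$ are in }\mathcal R\}.
\end{equation}
If $C_i>t$ for all $i$, then \eqref{eq:dom} also holds with $W_L$ in place of $W_L^-$.
\end{theorem}
\begin{proof}
{\em A family of processes.} Let $\Omega$ be the set of paths on $[0,\Lambda]$, with their times and letters, that end with $y\geq1$. For an integer $z$, run the process of Section~\ref{s:bp} with failure rate $y+z$ instead of $y$, and discard it as soon as $y<\max(1,-z)$. This defines a sub-probability $P_z$ on $\Omega$. The measure $P_0$ is the true law restricted to $\Omega$, and $P_z=0$ for $z<-n$. The censoring probabilities do not involve $z$, so
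\[
dP_z/dP_0=\mathcal L_x(z)\,\one\{z\geq-y\}.
\]

{\em A kernel that raises $z$.} Given a path, start an independent unit exponential clock at time $0$. If it rings at a time $\tau\leq\Lambda$, insert a failure at $\tau$ and apply the corresponding switch. If the switch deletes a censoring, restart the clock at the time of that censoring and repeat. Stop when a switch deletes nothing or when the clock passes $\Lambda$. This defines a sub-Markov kernel $M$ on $\Omega$, with mass lost when the output has $y=0$. The kernel does not depend on $z$.

Feed $M$ with the $z$-process, and follow input and output together in time. Let $y$ be the current number at risk in the input.
\begin{itemize}
\item While the clock runs, the output also has $y$ at risk. Its failure rate is $y+z+1$, and its censoring probability is $y/m_j$.
\item After a ring and until the next deletion, the output has $y-1$ at risk. Its failure rate is $y+z=(y-1)+(z+1)$, and its censoring probability is $(y/m_j)(1-1/y)=(y-1)/m_j$.
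\end{itemize}
So the output evolves as the $(z+1)$-process for as long as the input has not been discarded. Thus $\sigma_z:=P_{z+1}-P_zM$ is a nonnegative measure.

For $z\geq-1$ the input is discarded only when $y=0$, and then so is the output. Hence $\sigma_z=0$ for $z\geq-1$. For $z\leq-2$ the measure $P_z$ lives on $\{y\geq2\}$, where $M$ loses no mass. So $\sigma=\sum_z\sigma_z$ has total mass $P_{-1}(\Omega)\leq1$. We also have
\[
\pi:=\sum_zP_z=\sum_{i\geq0}\sigma M^i,\qquad \tilde p\,\pi=\sum_{z\geq0}P_z=\sum_{i\geq0}P_0M^i .
\]

{\em Last exits.} Each application of $M$ adds a failure with probability at least $1-e^{-\Lambda}$, and none removes a failure. So the chain with kernel $M$ eventually leaves $\Omega$. Let $\mathcal D\subset\Omega$ be a set that this chain cannot enter from outside. With $e=\one_{\mathcal D}(1-M\one_{\mathcal D})$,
\begin{equation}\label{eq:exit}
P_0(\mathcal D)=\sum_{i\geq0}P_0M^ie=\int e\,\tilde p\,d\pi=E_\sigma\big[\tilde p(\text{last state in }\mathcal D)\big].
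\end{equation}
The last expression refers to the chain started from $\sigma$, and a chain that starts outside $\mathcal D$ contributes zero.

{\em The links.} Start the chain from $\sigma$. Let $x^0,x^1,\dots,x^N$ be the successive words, recorded after every single switch, where $y(x^N)=0$. Given the past, each switch first selects a level $a$ and then moves from $x^i$ to $(x^i)_j$ with probability $f_j$. To this switch attach the link $(x^i\tF,a)$ of Lemma~\ref{l:switch}, whose lower laws are $W((x^i)_j\tF)$.

Attach also an initial link with upper law $\delta_\infty$ and the single lower law $W(x^0\tF)$. It is interlacing. Indeed, put $K=K_{x^0\tF}$ and $s=-\log v$. The ratio of the gap to the density on $(0,1)$ is $v\{1-K(s)\}/K'(s)$, which is nondecreasing in $v$ because $K'$ is log-concave.

With the remaining probability $1-\sigma(\Omega)$, use only the link with upper law $\delta_\infty$ and lower law $\delta_0$. Let $w_b$ be the expected number of uses of $b$. Since $W(x^N\tF)=0$, telescoping gives \eqref{eq:flow}.

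{\em Domination.} If $\delta_0\in\mathcal R$, the right side of \eqref{eq:dom} equals one, by \eqref{eq:flow} with $h(\mu)=F_\mu(S(t))$.

Otherwise $\mathcal D=\{W_L^-\in\mathcal R\}$ is a subset of $\Omega$ that depends only on the word. By \eqref{eq:sandwich}, no switch enters $\mathcal D$ from outside. Put $H(x)=P\{W(x\tF)\leq S(t)\}$. By \eqref{eq:exit} and Lemma~\ref{l:post},
\begin{equation}\label{eq:host}
P_0(\mathcal D)\leq E_\sigma\Big[H(x^0)\one\{x^0\in\mathcal D\}+\sum_{i<N}\{H(x^{i+1})-H(x^i)\}\one\{x^{i+1}\in\mathcal D\}\Big].
\end{equation}
If $x^0\in\mathcal D$, then the lower law of the initial link is in $\mathcal R$.

Next, \eqref{eq:sandwich} for the switch $(x\tF,a)$ gives, for all $j$ and $l$,
\begin{equation}\label{eq:why}
A(x_l\tF)\preceq A(x_0\tF)\preceq A(x_j\tF)-1 .
\end{equation}
Hence $x^{i+1}\in\mathcal D$ implies that {\em all} lower laws of the link used at step $i$ are in $\mathcal R$. The increments of $H$ are nonnegative, so we may replace the indicator in \eqref{eq:host} by the indicator of this larger event. That event does not depend on $j$. Averaging the increment over $j$ gives $\Gamma_b(S(t))$, which proves \eqref{eq:dom}.

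If all $C_i>t$, every link has a single lower law. Then \eqref{eq:why} is not needed, and the argument applies to $\mathcal D=\{W_L\in\mathcal R\}$.
\end{proof}

The correction enters only through \eqref{eq:why}. Taking $\mathcal D=\{H\leq\alpha\}$ with $\alpha<1$ in \eqref{eq:exit} shows that the uncorrected one-sample lower limit is valid.

\section{Melded intervals and coverage}\label{s:meld}

We now consider one link from each arm. For independent $X\sim\mu$ and $Z\sim\mu'$ put $p(\mu,\mu')=P(Z\leq X)$. Fix $\theta\in\mathbb R$ and $\alpha\in[0,1]$, and put $\phi=\min(p,\alpha)$.

Let $b=(\nu,\mu_i,f_i)$ be a link of compactly supported laws, acting on the first argument. Let $b'=(\nu',\mu_j',f_j')$ be a link acting on the second argument. It is convenient to write $\partial'_{b'}=-\partial_{b'}$, so that both $\partial_b\phi$ and $\partial'_{b'}\phi$ are nonnegative. With the convention $0/0=0$, define
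\[
q_{b'}(\mu)=\frac{\int_{(\theta,\infty)}\Gamma_{b'}\,d\mu}{\int\Gamma_{b'}\,d\mu},\qquad
q_b(\mu')=\frac{\int_{(\theta,\infty)}\Gamma_b(v-)\,\mu'(dv)}{\int\Gamma_b(v-)\,\mu'(dv)} .
\]
These ratios, like the rates $\omega$ of Section~\ref{s:upper}, are counterparts of the insertion weights of \citet{VT2026}. The next lemma is a version of their insertion step for links.

\begin{lemma}\label{l:face}
Suppose that $b$ and $b'$ are interlacing, and that both gaps are positive near $\theta$. Then
\[
\partial_b\big(q_{b'}\,\partial'_{b'}\phi\big)-\partial'_{b'}\big(q_b\,\partial_b\phi\big)\geq\Gamma_b(\theta)\,\Gamma_{b'}(\theta)\,\one\{p(\nu,\mu_j')\leq\alpha\text{ for all }j\}.
\]
\end{lemma}
\begin{proof}
Denote the left side by $R(\phi)$. Let $Q(\mu,\mu')=P(Z\leq X,\ X>\theta)$. Conditioning on $X$ and on $Z$ gives, respectively,
\[
\partial'_{b'}p=\int\Gamma_{b'}\,d\mu,\qquad \partial'_{b'}Q=q_{b'}\,\partial'_{b'}p,
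\]
and
\[
\partial_bp=\int\Gamma_b(v-)\,\mu'(dv),\qquad \partial_bQ=\Gamma_b(\theta)F_{\mu'}(\theta)+q_b\,\partial_bp .
\]
The two difference operators commute, so $R(p)=\Gamma_b(\theta)\Gamma_{b'}(\theta)$. If the indicator equals one, then $\phi=p$ at every pair of laws involved, and we have equality.

It remains to show that $R(\phi)\geq0$ in all cases. Put
\[
q_*=\int_\theta^\infty\Gamma_b\Gamma_{b'}\,dv\Big/\int\Gamma_b\Gamma_{b'}\,dv .
\]
Subtracting $q_*\,\partial_b\partial'_{b'}\phi$ from both terms of $R(\phi)$ gives
\begin{align*}
R(\phi)={}&\{q_{b'}(\nu)-q_*\}\,\partial'_{b'}\phi(\nu,\cdot)+\sum_if_i\{q_*-q_{b'}(\mu_i)\}\,\partial'_{b'}\phi(\mu_i,\cdot)\\
&+\{q_b(\nu')-q_*\}\,\partial_b\phi(\cdot,\nu')+\sum_jf_j'\{q_*-q_b(\mu_j')\}\,\partial_b\phi(\cdot,\mu_j').
\end{align*}
The relation $\lr$ is preserved when both measures are multiplied by a common nonnegative function. So interlacing makes each expression in braces nonnegative whenever the denominator of its $q$ is positive. If that denominator is zero, the corresponding difference of $p$ vanishes, and so does that of $\phi$.
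\end{proof}

Let the two arms have independent lifetimes, i.i.d.\ within each arm, with arbitrary distributions. Let the vector of all censoring times be independent of the lifetimes. Write $S_g=S_g(t)$, and let $W_{gU}$, $W_{gL}$ and $W_{gL}^-$ be the beta products of arm $g$. Given the data, the draws for the two arms are independent.

\begin{theorem}\label{thm:main}
Let $\kappa_1,\kappa_2>0$, and define
\[
p_\delta=P\big(\kappa_2W_{2L}^--\kappa_1W_{1U}\leq\delta\mid\text{data}\big).
\]
If $\kappa_2S_2-\kappa_1S_1\leq\delta$, then $P(p_\delta\leq\alpha)\leq\alpha$ for all $\alpha\in[0,1]$. If all censoring times in arm 2 exceed $t$, the same holds with $W_{2L}$ in place of $W_{2L}^-$.
\end{theorem}
\begin{proof}
Condition on the censoring times, and suppose first that both arms satisfy the assumption of Section~\ref{s:bp}. As $p_\delta$ increases with $\delta$, we may assume that $\kappa_2S_2=\kappa_1S_1+\delta=:\theta$.

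Map the laws of arm 1 by $v\mapsto\kappa_1v+\delta$ and those of arm 2 by $v\mapsto\kappa_2v$. Let $\mu_x$ be the image of the law of $W(x)$ for a word $x$ of arm 1. Let $b'$ and $w_{b'}$ be the images of the links of Theorem~\ref{thm:lower} for arm 2, with their weights. Define
\[
\rho(x)=P(p_\delta\leq\alpha\mid x),\qquad \Phi(x)=\sum_{b'}w_{b'}\,q_{b'}(\mu_x)\,\partial'_{b'}\phi(\mu_x,\cdot).
\]
The function $\rho$ is nondecreasing for $\preceq$. By \eqref{eq:flow}, $0\leq\Phi(x)\leq\phi(\mu_x,\delta_0)\leq\alpha$.

Let $b$ be the image of a switch $(x,a)$ of arm 1, and put $\Psi(\mu')=q_b(\mu')\,\partial_b\phi(\cdot,\mu')$. Then $\Psi\geq0$ and $\Psi(\delta_\infty)=0$, so $\sum_{b'}w_{b'}\partial'_{b'}\Psi\geq0$ by \eqref{eq:flow}. Multiply the inequality of Lemma~\ref{l:face} by $w_{b'}$ and sum over $b'$. This gives
\[
\partial_{x,a}\Phi\geq\Gamma_b(\theta)\sum_{b'}w_{b'}\Gamma_{b'}(\theta)\,\one\{p(\mu_x,\mu_j')\leq\alpha\text{ for all }j\}\geq\Gamma_b(\theta)\,\rho(x).
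\]
The last step is \eqref{eq:dom} for the increasing family $\{\mu':p(\mu_x,\mu')\leq\alpha\}$. Since $\Gamma_b(\theta)=G_{x,a}(-\log S_1)$, Theorem~\ref{thm:upper} yields $E\rho(x)\leq\alpha$.

We now remove the assumption. Only the order of the times matters, so we may allow them to be real. Fix $\epsilon>0$. There are finitely many pairs of words, so there is $\eta>0$ such that $p_{\delta+\eta}\leq p_\delta+\epsilon$ for all of them. Mix each lifetime distribution with a small proportion of a normal law. The assumption then holds. If the proportion is small enough, the contrast is at most $\delta+\eta$, and the probability of any event changes by at most $\epsilon$. Hence $P(p_\delta\leq\alpha)\leq\alpha+2\epsilon$.
\end{proof}

For an estimand $\beta(S_1,S_2)$ that decreases in $S_1$ and increases in $S_2$, the {\em corrected melded interval} is
\begin{equation}\label{eq:ci}
\Big[\,\mathrm{qu}_{\alpha/2}\,\beta(W_{1U},W_{2L}^-),\ \ \mathrm{qu}_{1-\alpha/2}\,\beta(W_{1L}^-,W_{2U})\,\Big],
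\end{equation}
where $\mathrm{qu}$ denotes a quantile given the data. Without the minus signs, this is the interval of \citet{FPB2015}.

\begin{corollary}\label{c:ci}
Let $\beta$ be the difference $S_2-S_1$, the ratio $S_2/S_1$, or the efficacy $1-(1-S_2)/(1-S_1)$. In the last two cases assume $0<S_g<1$ for $g=1,2$. Then each limit of \eqref{eq:ci} errs with probability at most $\alpha/2$.

For the difference, the same is true of the uncorrected interval once its lower limit is decreased by $1/y_2$ and its upper limit is increased by $1/y_1$. Here $y_g$ is the final number at risk in arm $g$, and no change is needed when $y_g=0$.
\end{corollary}
\begin{proof}
Let $\beta_0$ be the true value. For the three estimands, the inequality $\beta(v_1,v_2)\leq\beta_0$ reads
\[
v_2-v_1\leq\beta_0,\qquad v_2-\beta_0v_1\leq0,\qquad v_2-(1-\beta_0)v_1\leq\beta_0 .
\]
If the lower limit exceeds $\beta_0$, the corresponding $p_\delta$ is at most $\alpha/2$, and Theorem~\ref{thm:main} applies. For the upper limit, exchange the arms.

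For the last claim, write each $\mathrm{Beta}(a,1)$ factor as $U_a^{1/a}$ with $U_a$ uniform. If $y\geq2$, this gives $W_L^-\geq W_L^{y/(y-1)}$. Therefore
\[
W_L-W_L^-\leq\max_{0\leq v\leq1}\{v-v^{y/(y-1)}\}=\frac1y\Big(1-\frac1y\Big)^{y-1}\leq\frac1y .
\]
The bound $1/y$ is trivial for $y=1$, and $W_L=W_L^-$ for $y=0$.
\end{proof}

Taking $\kappa_1=\kappa_2=1$ and $\delta=0$ in Theorem~\ref{thm:main} gives a valid test of $S_2(t)\leq S_1(t)$. It assumes neither equal censoring nor any relation between the two curves before $t$.

\section{Discussion}\label{s:disc}

Theorem~\ref{thm:main} gives a finite sample guarantee for the comparison of two arbitrarily censored arms, using the existing beta product computation on data with one survivor removed. When the numbers at risk at time $t$ grow in proportion to the sample sizes, the correction is of smaller order than the length of the interval. The first order behavior of the melded interval for the difference is then unchanged.

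The two sides of the proof meet through the identity \eqref{eq:identity}. An extra failure either uses up a survivor or removes a later censoring. It is the average over these possibilities whose gap has the simple form needed for interlacing.

Two questions remain. The first is whether the correction can be dropped when the arm supplying the lower distribution is censored. The numerical results of \citet{FMG2026} suggest that it can. Our proof uses it only to treat all lower laws of a link at once.

The second concerns the other two estimands of \citet{FMG2026}, the odds ratio and the efficacy $1-\log S_2/\log S_1$. Suppose $0<S_2\leq S_1<1$. For either estimand, the set $\{\beta\leq\beta_0\}$ lies under an increasing convex curve, so it contains the region under the tangent at $(S_1,S_2)$. Theorem~\ref{thm:main} then shows that the lower limit of \eqref{eq:ci} is valid. By symmetry, the upper limit is valid when $S_2\geq S_1$. We have not proved coverage for the opposite limit in either case.

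\end{document}
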